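\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}

\title[Parabolic scattering below the collision level]{Parabolic scattering for the spatial $N$-centre problem: a proof below the collision level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boscaggin, Dambrosio and Terracini proved that the equation
$$
\ddot x=-\sum_{i=1}^N\frac{m_i\,(x-c_i)}{|x-c_i|^{\alpha+2}},\qquad x\in\R^3\setminus\{c_1,\dots,c_N\},
$$
with $N\ge2$, $m_i>0$ and $\alpha\in[1,2)$, has an entire zero-energy solution with any two distinct asymptotic directions. We give a short proof. It takes place below the least Jacobi length of a collision path, where the classical Morse theory of geodesics applies and the triangle inequality excludes collisions. For $\alpha>1$ the two directions may coincide.
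\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

A particle in space attracted by $N\ge2$ distinct fixed points $c_1,\dots,c_N$, with masses $m_i>0$ and potentials homogeneous of degree $-\alpha$, moves according to
\begin{equation}\label{main}
\ddot x=\nabla V(x),\qquad V(x)=\sum_{i=1}^N\frac{m_i}{\alpha|x-c_i|^\alpha}.
\end{equation}
We take $\alpha\in[1,2)$, the value $\alpha=1$ being the Newtonian one, and we write $m=\sum_i m_i$. A solution is \emph{parabolic} if its energy $\frac12|\dot x|^2-V(x)$ vanishes. With one centre, every entire parabolic solution turns through the same angle $2\pi/(2-\alpha)$. With two or more centres this rigidity disappears.

\begin{theorem}\label{thmain}
Let $\xi^-,\xi^+\in\Sp^2$, and assume $\xi^-\ne\xi^+$ if $\alpha=1$. Then \eqref{main} has a parabolic solution $x:\R\to\R^3\setminus\{c_1,\dots,c_N\}$ such that, as $t\to\pm\infty$,
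\begin{equation}\label{growth}
|x(t)|\sim\left(\sqrt{\frac{m}{2\alpha}}\,(2+\alpha)\right)^{\frac{2}{2+\alpha}}|t|^{\frac{2}{2+\alpha}}
\end{equation}
and $x(t)/|x(t)|\to\xi^\pm$.
\end{theorem}

For $\xi^-\neq\xi^+$ this is the main theorem of Boscaggin, Dambrosio and Terracini \cite{BDT}. For equal directions they obtain a generalized solution, which may have collisions. The collision-free statement for $\alpha>1$ is a by-product of the proof below.

The proof in \cite{BDT} solves a fixed-endpoints problem by min-max and sends the endpoints to infinity. Much of its work concerns collisions. A strong force is added at the centres and then removed, which leaves a generalized solution. Its collisions are excluded by blow-up, by Tanaka's index estimates \cite{Tan} and, for $\alpha=1$, by Sperling's regularization \cite{Spe}. The collision analysis is then repeated for the limit of the endpoints. The same scheme is used at positive energy in \cite{BBD}. For related results see \cite{BDP} on the planar problem, \cite{Kna} on high energies, and the recent paper \cite{CY} on symmetric bi-parabolic solutions of restricted problems, which may have one regularizable collision. We know of no other proof of the theorem of \cite{BDT}.

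Our proof rests on one observation. Among all paths with given endpoints that meet some centre, take one of least Jacobi length $\ell$. By cutting its corner at that centre in a whole circle of ways, we obtain a loop of paths which surrounds the centre, and whose lengths are all less than $\ell-\eps$. The gain $\eps$ persists as the endpoints go to infinity. Now a path of length at most $\ell-\eps$ stays at Jacobi distance at least $\eps/2$ from \emph{every} centre. So the critical point is found by ordinary Morse theory, and neither it nor its limit can collide. We need no strong-force limit, generalized solutions or blow-up at collisions, and the triangle inequality replaces the action estimates. Regularization survives only in Lemma \ref{hopf}, a short statement about two minimizing rays.

Several ingredients are borrowed. From \cite{BDT} we keep the approximation by fixed endpoints, the loops that wind differently about two centres (a variant of the classes of \cite{BR}), the quantities estimated in Section \ref{sec:far}, and the rescaling at infinity in Section \ref{sec:proof}. The index of the homogeneous orbits was first exploited in \cite{Tan}. Excluding collisions by comparing levels is a classical device, see \cite{DG,CM}. Cutting one corner is a form of Marchal's lemma \cite{Mar}; see \cite{ST} for its version with angular constraints, and \cite{BK} for the description of the centres as cone points. The Hopf map enters as in Kustaanheimo and Stiefel \cite{KS}, whose transformation was applied to the $N$-centre problem in \cite{BN,Kna}. What we add is the choice of the cheapest centre, together with the loop of cuts around it. No result of these papers is assumed: we use only textbook metric and Riemannian geometry \cite{BBI,Mil}.

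Section \ref{sec:far} controls solutions far from the centres. Section \ref{sec:approx} reduces the theorem to a fixed-endpoints problem, which is solved in Section \ref{sec:fixed}. Section \ref{sec:proof} concludes, using three elementary facts on the one-centre problem that are proved in the Appendix.

\subsection{Notation}
We put $\Sigma=\{c_1,\dots,c_N\}$, $M=\R^3\setminus\Sigma$, $\hat x=x/|x|$ and
$$
\beta=1-\frac\alpha2\in\Big(0,\frac12\Big].
$$
Thus $\pi/\beta\ge2\pi$, with equality only for $\alpha=1$. The letter $C$ stands for positive constants that depend only on $V$ and may change from line to line. The \emph{index} of a geodesic arc is the Morse index of the energy functional with fixed endpoints.

\subsection{The Jacobi metric}
By the Jacobi--Maupertuis principle, parabolic solutions are the geodesics of the metric $g=2V(x)|dx|^2$ on $M$, with arclength $\sigma$ and time $t$ related by $d\sigma=2V\,dt$. We write $L$ and $d$ for the length and distance of $g$. For a single mass $\mu$ at the origin the metric is the cone
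\begin{equation}\label{cone}
g_\mu=\frac{2\mu}{\alpha}\frac{|dx|^2}{|x|^\alpha}=d\rho^2+\beta^2\rho^2|d\hat x|^2,
\qquad
\rho=\rho_\mu(|x|)=\frac1\beta\sqrt{\frac{2\mu}{\alpha}}\,|x|^\beta .
\end{equation}
We have $g=(1+o(1))g_m$ at infinity, and $g=(1+o(1))g_{m_i}$ near $c_i$ in coordinates centred at $c_i$. Consequently the completion of $(M,d)$ is $\R^3$ with its usual topology, and
\begin{equation}\label{dist}
\begin{aligned}
d(c_i,x)&\sim\rho_{m_i}(|x-c_i|)&&\text{as }x\to c_i,\\
d(c_i,x)&\sim\rho_m(|x|)&&\text{as }|x|\to\infty .
\end{aligned}
\end{equation}
Thus $(\R^3,d)$ is a length space whose closed balls are compact. In such a space any two points are joined by a \emph{minimizer}, by which we mean an isometric embedding of an interval \cite[Theorem 2.5.23]{BBI}. Away from $\Sigma$, a minimizer is a geodesic of $g$.

\section{Parabolic solutions far from the centres}\label{sec:far}

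As $r=|x|\to\infty$ we have $V\sim\frac m\alpha r^{-\alpha}$ and $\nabla V=-m\,r^{-\alpha-2}x+O(r^{-\alpha-2})$. Since $\alpha<2$, we can fix $K>1+\max_i|c_i|$ such that, for $r\ge K$,
\begin{equation}\label{pot}
V\le Cr^{-\alpha},\qquad 2V+x\cdot\nabla V\ge \frac{r^{-\alpha}}{C},\qquad |x\wedge\nabla V|\le Cr^{-\alpha-1}.
\end{equation}

\begin{lemma}\label{escape}
Let $x$ be a parabolic solution and $r=|x|$. Suppose that $r(0)=r_0\ge K$ and $\dot r(0)\ge0$. Then $x$ exists for all $t\ge0$, $r$ increases to infinity, \eqref{growth} holds as $t\to+\infty$, and
\begin{equation}\label{angle}
|\hat x(t')-\hat x(t)|\le C\big(r_0/r(t)\big)^\beta\qquad\text{for }0\le t\le t'.
\end{equation}
\end{lemma}

\begin{proof}
Let $P=x\cdot\dot x=r\dot r$. While $r\ge K$, the energy relation gives
$$
\dot P=2V+x\cdot\nabla V\ge r^{-\alpha}/C .
$$
So $P$ is positive and increasing for $t>0$. The speed is bounded, hence the solution is global, and $r$ increases to infinity. Taking $r$ as the variable we have $d(P^2)/dr=2r\dot P\ge r^{1-\alpha}/C$, and therefore
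$$
P\ge r^\beta/C\qquad\text{for }r\ge2r_0 .
$$
The angular momentum $A=x\wedge\dot x$ satisfies $|A|\le r\sqrt{2V}\le Cr_0^\beta$ at $r=2r_0$. From there on,
$$
\Big|\frac{dA}{dr}\Big|=\frac rP\,|x\wedge\nabla V|\le Cr^{-1-\alpha/2}.
$$
This is integrable and $r_0\ge1$, so $|A|\le Cr_0^\beta$ for all $r\ge 2r_0$. In the same range
$$
\Big|\frac{d\hat x}{dr}\Big|=\frac{|A|}{rP}\le Cr_0^\beta\, r^{-1-\beta}.
$$
Integration gives \eqref{angle} when $r(t)\ge2r_0$, and otherwise \eqref{angle} is trivial. Finally $\dot r^2=2V-|A|^2/r^2\sim\frac{2m}{\alpha}r^{-\alpha}$. Thus the time derivative of $r^{1+\alpha/2}$ tends to $(2+\alpha)\sqrt{m/(2\alpha)}$, which gives \eqref{growth}.
\end{proof}

\begin{corollary}\label{direction}
Let $r_0\ge K$. If a geodesic arc starts in $\{|x|\le r_0\}$ and ends at $q$, then each of its points $p$ with $|p|>r_0$ satisfies
$$
|\hat p-\hat q|\le C\,(r_0/|p|)^\beta .
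$$
\end{corollary}

\begin{proof}
Apply Lemma \ref{escape} from the last point before $p$ at which $|x|=r_0$.
\end{proof}

\section{The collision level and the approximation argument}\label{sec:approx}

For every large integer $n$ let $q_n^-=n\xi^-$. Choose $q_n^+\neq q_n^-$ with $|q_n^+-n\xi^+|\le1$, such that $q_n^+$ is not conjugate to $q_n^-$ along any geodesic of $g$. This is possible by Sard's theorem, applied to the exponential map at $q_n^-$ on its open domain. We define the \emph{collision level}
\begin{equation}\label{level}
\ell_n=\min_{1\le i\le N}\big(d(q_n^-,c_i)+d(c_i,q_n^+)\big).
\end{equation}
By \eqref{dist}, $\ell_n\sim2\rho_m(n)$. By the triangle inequality, any path $u$ from $q_n^-$ to $q_n^+$ satisfies
\begin{equation}\label{key}
2\,d(p,\Sigma)\ge\ell_n-L(u)\qquad\text{for every point $p$ of $u$.}
\end{equation}

\begin{proposition}\label{approx}
Let $\eps>0$ and $r_0\ge K$. Suppose that, for infinitely many $n$, there is a geodesic $x_n$ from $q_n^-$ to $q_n^+$ with
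$$
L(x_n)\le\ell_n-\eps\qquad\text{and}\qquad\min|x_n|\le r_0 .
$$
Then the conclusion of Theorem \ref{thmain} holds.
\end{proposition}

\begin{proof}
Parametrize $x_n$ by arclength so that $|x_n(0)|\le r_0$. Since $|q_n^\pm|\to\infty$, the domains exhaust $\R$.

\smallbreak\noindent
\underline{Claim 1:} a subsequence converges locally uniformly to a geodesic $x:\R\to M$.

By \eqref{key}, $d(x_n(\sigma),\Sigma)\ge\eps/2$ for all $\sigma$. On each bounded interval the $x_n$ therefore stay in a fixed compact subset of $M$. It suffices to make their initial data converge.

\smallbreak\noindent
\underline{Claim 2:} $|x(\sigma)|\to\infty$ and $\hat x(\sigma)\to\xi^\pm$ as $\sigma\to\pm\infty$.

For $\sigma\ge0$ we have
\begin{align*}
\ell_n\ge L(x_n)&\ge d(q_n^-,x_n(0))+\sigma+d(x_n(\sigma),q_n^+)\\
&\ge\ell_n+\sigma-d(c_1,x_n(0))-d(c_1,x_n(\sigma)),
\end{align*}
and symmetrically for $\sigma\le0$. Hence $d(c_1,x(\sigma))\ge|\sigma|-d(c_1,x(0))$, and $|x(\sigma)|\to\infty$. Now apply Corollary \ref{direction} to the two halves of $x_n$ issuing from $x_n(0)$, and let $n\to\infty$. We get $|\hat x(\sigma)-\xi^\pm|\le C(r_0/|x(\sigma)|)^\beta$ whenever $\pm\sigma>0$ and $|x(\sigma)|>r_0$. This proves the claim.

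\smallbreak
Since $V$ is bounded along $x$, the time $t=\int d\sigma/(2V)$ runs over all of $\R$. Lemma \ref{escape}, applied forwards and backwards in time, gives \eqref{growth}.
\end{proof}

\section{The fixed-endpoints problem below the collision level}\label{sec:fixed}

From now on $\xi^\pm$ are as in Theorem \ref{thmain}.

\begin{theorem}\label{thfix}
There are $\eps,D>0$ such that, for infinitely many $n$, the points $q_n^-$ and $q_n^+$ are joined by a geodesic $x_n$ in $M$ of index at most one, with
$$
\ell_n-D\le L(x_n)\le\ell_n-\eps .
$$
\end{theorem}

We first cut a single corner at a centre. We then select the centre, surround it by a loop of short paths, and apply Morse theory to this loop.

\subsection{Cutting a corner}

\begin{lemma}\label{cut}
Let $0<\Theta<\pi/\beta$. There is $\kappa<1$ such that the following holds for all small $\delta>0$. If $s:[-1,1]\to\Sp^2$ is a smooth curve of constant speed and length $\theta\le\Theta$, then the path
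\begin{equation}\label{chord}
u(t)=c_i+\delta\left(\frac{\cos(\beta\theta/2)}{\cos(\beta\theta t/2)}\right)^{1/\beta}s(t),\qquad t\in[-1,1],
\end{equation}
joins the points $p^\pm=c_i+\delta s(\pm1)$ within $\{0<|x-c_i|\le\delta\}$, and
$$
L(u)\le\kappa\,\big(d(p^-,c_i)+d(c_i,p^+)\big).
$$
\end{lemma}

\begin{proof}
Put $\psi=\beta\theta t/2$ and $\rho=\rho_{m_i}(|u-c_i|)$. Along $u$, the cone metric \eqref{cone} centred at $c_i$ is $d\rho^2+\rho^2d\psi^2$, and $\rho\cos\psi$ is constant. So $u$ has the length of a Euclidean chord, namely $2\rho_{m_i}(\delta)\sin(\beta\theta/2)$, in that metric. As $g=(1+o(1))g_{m_i}$ near $c_i$, \eqref{dist} shows that any $\kappa\in(\sin(\beta\Theta/2),1)$ will do.
\end{proof}

Two points of $\Sp^2$ are always joined by an arc of length at most $\pi<\pi/\beta$. By the lemma, \emph{a minimizer has no centre in its interior}.

\subsection{Two rays from the cheapest centre}

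After passing to a subsequence and relabelling the centres, we may assume that the minimum in \eqref{level} is attained at $c_1$ for every $n$. Let $\gamma_n^\pm$ be minimizers from $c_1$ to $q_n^\pm$, with $\gamma_n^\pm(0)=c_1$. By the Arzel\`a--Ascoli theorem, along a further subsequence they converge locally uniformly to minimizers
$$
\gamma^\pm:[0,\infty)\to\R^3,\qquad\gamma^\pm(0)=c_1 .
$$
All these curves are geodesics in $M$ for $\sigma>0$. Since $d(c_1,\gamma^\pm(\sigma))=\sigma$, we have $|\gamma^\pm(\sigma)|\to\infty$. Applying Corollary \ref{direction} to $\gamma_n^\pm$ with $r_0=K$ and letting $n\to\infty$, we find $\hat\gamma^\pm(\sigma)\to\xi^\pm$ as $\sigma\to\infty$.

\begin{lemma}\label{hopf}
If $\alpha=1$, the limits
$$
\eta^\pm=\lim_{\sigma\to0^+}\frac{\gamma^\pm(\sigma)-c_1}{|\gamma^\pm(\sigma)-c_1|}
$$
exist and are distinct.
\end{lemma}

\begin{proof}
Let $H:\mathbb C^2\to\R\times\mathbb C=\R^3$ be the Hopf map, $H(z)=(|z_1|^2-|z_2|^2,\,2z_1\bar z_2)$. Its fibres are the circles $\{e^{\mathrm i\phi}z\}$, we have $|H(z)|=|z|^2$, and $dH_z$ multiplies lengths orthogonal to the fibre by $2|z|$. Put $F=c_1+H$. The metric
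$$
\tilde g=8|z|^2\,V(F(z))\,|dz|^2=8\Big(m_1+\sum_{j\ge2}\frac{m_j|z|^2}{|F(z)-c_j|}\Big)|dz|^2
$$
is smooth and positive on $F^{-1}(M)\cup\{0\}$. Away from $0$, the map $F$ is a Riemannian submersion onto $(M,g)$. In particular $F$ does not increase distances.

Lift $\gamma^\pm|_{(0,\infty)}$ horizontally to curves $z^\pm$, which extend continuously by $z^\pm(0)=0$. They have unit speed and project onto minimizers, so they minimize as well. Hence they are smooth geodesics of $\tilde g$ up to $\sigma=0$, and $z^\pm(\sigma)=\sigma v^\pm+o(\sigma)$ with $|v^+|=|v^-|\ne0$. Thus $\eta^\pm=H(v^\pm)/|v^\pm|^2$.

If $\eta^+=\eta^-$, then $v^+=e^{\mathrm i\phi}v^-$ for some $\phi$. Multiplication by $e^{\mathrm i\phi}$ is an isometry of $\tilde g$, so $z^+=e^{\mathrm i\phi}z^-$ and $\gamma^+=\gamma^-$. This contradicts $\xi^+\ne\xi^-$.
\end{proof}

\subsection{A loop of short paths}

Let $\Omega_n$ be the space of piecewise smooth paths in $M$ from $q_n^-$ to $q_n^+$, with its usual topology \cite[\S16]{Mil}. A loop $h:\Sp^1\to\Omega_n$ gives a map $(\varphi,t)\mapsto h(\varphi)(t)$ of a cylinder, which is constant on each boundary circle. It therefore defines a map $\Sp^2\to M$. Let $w_i(h)$ be the winding number of this map about $c_i$, that is, the degree of its radial projection from $c_i$. It is invariant under homotopies of $h$.

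\begin{lemma}\label{loop}
There is $\eps>0$ such that, for all large $n$ in our subsequence, $\Omega_n$ contains a loop $h$ of constant-speed paths with
$$
w_1(h)=\pm1,\qquad w_2(h)=0,\qquad\max_\varphi L(h(\varphi))<\ell_n-\eps .
$$
\end{lemma}

\begin{proof}
Put $\Theta=2\pi$ if $\alpha>1$, and $\Theta=2\pi-\frac12|\eta^+-\eta^-|$ if $\alpha=1$. In both cases $\Theta<\pi/\beta$, so Lemma \ref{cut} provides a constant $\kappa<1$. Let
$$
p^\pm=\gamma^\pm(\sigma^\pm)=c_1+\delta s^\pm
$$
be the first points of $\gamma^\pm$ on the sphere $|x-c_1|=\delta$. We fix $\delta$ so small that Lemma \ref{cut} applies, the ball $|x-c_1|\le\delta$ contains no other centre, and
$$
2\pi-|s^+-s^-|\le\Theta .
$$
The last condition is automatic for $\alpha>1$, and for $\alpha=1$ it follows from Lemma \ref{hopf}. Define $\eps>0$ by $4\eps=(1-\kappa)(\sigma^-+\sigma^+)$. None of these choices depends on $n$.

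Suppose first that $s^+\ne s^-$. The half-planes bounded by the straight line through $s^-$ and $s^+$ are indexed by an angle $\varphi\in\Sp^1$. Each meets $\Sp^2$ in a circular arc $s_\varphi$ from $s^-$ to $s^+$, which depends smoothly on $\varphi$. The whole circle has length at most $2\pi$, and the complementary arc has length at least $|s^+-s^-|$. So $s_\varphi$ has length at most $\Theta$. Formula \eqref{chord} turns the arcs $s_\varphi$ into a loop of paths $u_\varphi$ from $p^-$ to $p^+$, with
$$
L(u_\varphi)\le\kappa(\sigma^-+\sigma^+)=\sigma^-+\sigma^+-4\eps .
$$
Every point of $\Sp^2\setminus\{s^-,s^+\}$ lies on exactly one arc, so this loop has winding number $\pm1$ about $c_1$. It lies in a ball that misses $c_2$, so its winding number about $c_2$ is $0$.

If $s^+=s^-$, which is possible only for $\alpha>1$, we do the same with a nearby point $s'\neq s^-$ in place of $s^+$, and append a fixed short path from $c_1+\delta s'$ to $p^+$. In either case we obtain $L(u_\varphi)\le\sigma^-+\sigma^+-3\eps$.

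It remains to reach the endpoints. Since $\gamma_n^\pm(\sigma^\pm)\to p^\pm$, and since $c_1$ attains the minimum in \eqref{level},
$$
d(q_n^-,p^-)+d(p^+,q_n^+)\le\ell_n-\sigma^--\sigma^++o(1).
$$
For large $n$ we can thus join $q_n^-$ to $p^-$, and $p^+$ to $q_n^+$, by two regular paths in $M$ of total length at most $\ell_n-\sigma^--\sigma^++\eps$. Attach them to each $u_\varphi$ and reparametrize with constant speed. The attached paths do not depend on $\varphi$, so the winding numbers are unchanged. The resulting lengths are at most $\ell_n-2\eps$.
\end{proof}

\subsection{The Morse-theoretic argument}

We use the Morse theory of geodesics in the following form.

\begin{theorem}[{\cite[\S3 and Theorems 16.2, 16.3]{Mil}}]\label{morse}
Let $q^-,q^+$ be points of a complete connected Riemannian manifold, and let $0<b<a$. Assume that $q^-$ and $q^+$ are not conjugate along any geodesic of length at most $a$, and that every geodesic joining them with length in $[b,a]$ has index at least two. Then every loop of constant-speed paths from $q^-$ to $q^+$ of length less than $a$ is homotopic to a loop of paths of length at most $b$.
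\end{theorem}

Indeed, up to homotopy, the sublevel sets of the energy change by the attachment of one $k$-cell for each geodesic of index $k$. A loop can be pushed off all cells of dimension at least two.

\begin{proof}[Proof of Theorem \ref{thfix}]
Take $\eps$ and $h$ from Lemma \ref{loop}. Let $S$ be the Euclidean segment from $c_1$ to $c_2$, fix $D>\eps+2\max_{p\in S}d(p,\Sigma)$, and put
$$
a=\ell_n-\eps,\qquad b=\ell_n-D ,
$$
with $n$ so large that $b>0$. By \eqref{key}, paths in $\Omega_n$ of length at most $a$ stay in $\{d(\cdot,\Sigma)\ge\eps/2\}$, and those of length at most $b$ miss $S$.

Choose a smooth function $\chi\ge1$ on $M$ that equals $1$ on $\{d(\cdot,\Sigma)\ge\eps/4\}$ and equals $|x-c_i|^{-2}$ near each $c_i$. The metric $\chi g$ is complete. It has the same paths of length at most $a$ in $\Omega_n$ as $g$, and it agrees with $g$ near each of them. So Theorem \ref{morse}, applied to $\chi g$, holds for $g$ at these levels.

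Suppose that no geodesic in $\Omega_n$ with length in $[b,a]$ has index at most one. Then $h$ is homotopic to a loop $h'$ of paths that miss $S$. The winding number of a sphere about a point is locally constant off the image of the sphere, so $w_1(h')=w_2(h')$. This contradicts $w_1(h)\ne w_2(h)$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Let $x_n$ be the geodesics of Theorem \ref{thfix}. By Proposition \ref{approx}, we only have to show that $r_n=\min|x_n|$ is bounded. Suppose instead that, along a subsequence,
$$
r_n\to\infty,\qquad n/r_n\to\Lambda\in[1,\infty].
$$

The curves $y_n=x_n/r_n$ are geodesics of index at most one for the metrics
$$
g^{(n)}=2r_n^\alpha\,V(r_ny)\,|dy|^2 .
$$
These metrics converge to $g_m$ smoothly on compact subsets of $\R^3\setminus\{0\}$, and their ratio to $g_m$ tends to $1$ uniformly on $\{|y|\ge1\}$. Since $L(x_n)\sim\ell_n\sim2\rho_m(n)$, the $g^{(n)}$-length of $y_n$ is
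\begin{equation}\label{rescaled}
r_n^{-\beta}L(x_n)\sim2\rho_m(n/r_n).
\end{equation}
Parametrize $y_n$ by $g^{(n)}$-arclength, with $|y_n(0)|=1$, and pass to a subsequence along which the initial data converge. As $|y_n|\ge1$, the $y_n$ converge smoothly on bounded intervals to a geodesic $y$ of $g_m$ with $|y|\ge1$. If $\Lambda=\infty$, both endpoints of $y_n$ tend to infinity, so $y$ is defined on all of $\R$.

\smallbreak\noindent
\underline{Case 1:} $\Lambda<\infty$. By \eqref{rescaled}, $y$ joins $\Lambda\xi^-$ to $\Lambda\xi^+$ and has length $2\rho_m(\Lambda)$. This contradicts Lemma \ref{kepler}(i).

\smallbreak\noindent
\underline{Case 2:} $\Lambda=\infty$ and $\alpha=1$. Apply Corollary \ref{direction}, with $r_0=r_n$, to the two halves of $x_n$ issuing from $r_ny_n(0)$. In the limit we get $|\hat y(\sigma)-\xi^\pm|\le C|y(\sigma)|^{-\beta}$ whenever $\pm\sigma>0$ and $|y(\sigma)|>1$. Lemma \ref{kepler}(ii) now forces $\xi^+=\xi^-$, contrary to our assumption.

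\smallbreak\noindent
\underline{Case 3:} $\Lambda=\infty$ and $\alpha>1$. By Lemma \ref{kepler}(iii), $y$ has index at least two on some compact interval $I$. So the Hessian of the energy at $y|_I$ is negative definite on a two-dimensional space $E$ of piecewise smooth fields $I\to\R^3$ that vanish on $\partial I$. In Cartesian coordinates, the coefficients of this Hessian depend continuously on the geodesic, its velocity and the $2$-jet of the metric. Hence the Hessian at $y_n|_I$ is negative definite on $E$ for large $n$. Extending the fields by zero, we see that $y_n$ has index at least two, a contradiction.

\smallbreak
Thus $r_n$ is bounded, and Theorem \ref{thmain} is proved. \qed

\section{Appendix: the one-centre problem}

\begin{lemma}\label{kepler}
Let $y$ be a unit-speed geodesic of $g_m$ in $\R^3\setminus\{0\}$.
\begin{itemize}
\item[(i)] If $y$ joins two points of norm $\Lambda$, its length is less than $2\rho_m(\Lambda)$.
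\item[(ii)] If $y$ is defined on $\R$ and $\alpha=1$, then $|y|\to\infty$ at both ends, and $\hat y$ has the same limit at both ends.
\item[(iii)] If $y$ is defined on $\R$ and $\alpha>1$, then some compact arc of $y$ has index at least two.
\end{itemize}
\end{lemma}

\begin{proof}
As an orbit of a central force, $y$ lies in a plane through the origin. Let $\vartheta$ be a continuous polar angle along $y$ in that plane. By \eqref{cone}, the map $(\rho,\vartheta)\mapsto\rho e^{\mathrm i\beta\vartheta}$ is a local isometry to the Euclidean plane. It sends $y$ to a piece of a straight line, and this piece does not contain $0$.

In (i) the piece is a chord of the circle of radius $\rho_m(\Lambda)$, and it is not a diameter. This gives the bound.

If $y$ is defined on $\R$, the piece is a whole line. So $|y|\to\infty$ at both ends, and $\vartheta$ runs monotonically through an open interval of length $\pi/\beta$. For $\alpha=1$ this length is $2\pi$, which gives (ii).

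For $\alpha>1$ it exceeds $2\pi$. There are then $\sigma_0<\sigma_1<\sigma_2$ at which the successive values of $\vartheta$ differ by $\pi$. The rotations of $\R^3$ about the line through $0$ and $y(\sigma_0)$ are isometries of $g_m$. They fix the three points $y(\sigma_j)$, but not all of $y$. So they generate a nonzero Jacobi field that vanishes at $\sigma_0$, $\sigma_1$ and $\sigma_2$. By the Morse index theorem \cite[Theorem 15.1]{Mil}, the index of an arc is the number of its interior points conjugate to the initial point, counted with multiplicity. Hence $y|_{[\sigma_0,\sigma_2+1]}$ has index at least two.
\end{proof}

\end{document}
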